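\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{\mathit{Web}}
\newcommand{\qW}{\mathit{QWeb}}
\newcommand{\QAW}{\mathit{QWeb}^{\bullet}}
\newcommand{\QAWC}{\mathit{QWeb}^{\bullet\prime}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\PMat}{\mathrm{SParMat}}
\newcommand{\Par}{\mathrm{Par}}
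\newcommand{\SPar}{\mathrm{SPar}}
\newcommand{\Lst}{\Lambda_{\mathrm{st}}}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Bases for affine webs of type $Q$]{A short proof of the basis theorem\\ for affine webs of type $Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Song and Wang that the elementary chicken foot diagrams form bases of the Hom-spaces of the affine web supercategory of type $Q$. Modulo lower terms, the endomorphisms of one strand are identified with the symmetric elements of a polynomial-Clifford ring, where a lexicographic leading term argument applies. The proof uses no Lie superalgebra. It works over every commutative ring, whether or not $2$ is invertible.
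\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Webs of type $Q$}
The webs of Cautis, Kamnitzer and Morrison \cite{CKM} have a polynomial version $\W$, whose morphism spaces have bases of reduced chicken foot diagrams \cite{BEEO}. By adding an odd white dot, Brown and Kujawa \cite{BK} obtained webs for the queer Lie superalgebra $\mathfrak q_n$. A basis for these over $\C$ was found by Brown \cite{Br}.

\subsection{Affine webs}
Affine webs carry black dots as well. In type $A$ they are due to Song and W.~Wang \cite{SW1} and, independently, to Davidson, Kujawa and Muth \cite{DKM}. Song and X.~Wang \cite{SW} defined an integral form $\qW$ of the webs of type $Q$ and its affinization $\QAW$. Their main result is a basis theorem for both categories over commutative rings in which $2$ is invertible.

Both halves of their proof are long. Spanning rests on nested diagrammatic inductions, which rewrite two parallel elementary dot packets in terms of single ones. For independence they act on a generic Verma module of $\mathfrak q_n$ and evaluate one coefficient by determinants. They then separate the resulting partially symmetric polynomials by a study of an order on pairs of partitions.

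The later paper \cite{DKM} treats Frobenius superalgebras $A$ over a domain of characteristic zero, type $Q$ being the Clifford case. It obtains a basis of decorated double coset diagrams from an asymptotically faithful action on $\mathfrak{gl}_n(A)$-modules.

\subsection{Main results}
We reprove the theorem of \cite{SW}, with the same bases and with no condition on the ground ring. The sets $\PMat_{\la,\mu}$ and $\PMat^1_{\la,\mu}$ of elementary chicken foot diagrams are recalled in Definition~\ref{def:elem}.

\begin{alphatheorem}[Theorem~\ref{thm:basis}]\label{thm:A}
Let $\kk$ be a commutative ring and let $\la,\mu$ be strict compositions of $m$.
\begin{enumerate}
\item $\PMat_{\la,\mu}$ is a $\kk$-basis of $\Hom_{\QAW}(\mu,\la)$.
\item $\PMat^1_{\la,\mu}$ is a $\kk$-basis of $\Hom_{\qW}(\mu,\la)$.
\item The natural functor identifies $\qW$ with a subcategory of $\QAW$.
\end{enumerate}
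\end{alphatheorem}

The main point is that elementary dot packets never need to be manipulated as diagrams. Let $P_a$ be the ring generated by the polynomial generators $x_i$ and the Clifford generators $c_i$ of the affine Sergeev superalgebra $H_a$.

\begin{alphatheorem}[Theorem~\ref{thm:one}]\label{thm:B}
Over $\Z$, the associated graded ring of $\End_{\QAW}(a)$ is isomorphic to the ring of invariants $P_a^{\Sy_a}$.
\end{alphatheorem}

The proof has three steps. We first span by \emph{monomial} packets, for which two parallel legs combine by a one-line identity. Next, a functor to idempotent truncations of $H_m$ sends the monomial packets to the orbit sums in $P_a$, which gives Theorem~\ref{thm:B}. Finally, the factors of an elementary packet have leading monomials $x_1\cdots x_r$ and $x_1\cdots x_{r-1}c_r$. Gauss's proof of the fundamental theorem on symmetric polynomials therefore shows that the elementary packets form a basis too. This last step, Lemma~\ref{lem:gauss}, takes the place of both parts of the appendix of \cite{SW}.

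We quote two standard results: the rules for crossings in $\W$ and the PBW theorem for $H_m$. No result of \cite{SW} or \cite{DKM} is used. In particular, we verify the thick dot-crossing relation directly. The simplified presentation over $\C$ found in \cite{SW} comes out as Corollary~\ref{cor:C}.

Several ideas are borrowed. Spanning by stacking one generator at a time follows \cite{BEEO}, and our monomial packets are modelled on the decorated diagrams of \cite{DKMZ,DKM}. Webs are related to permutation modules in \cite{Br} for finite type $Q$, and by Brundan and Ivanov \cite{BI} for affine type $A$, where thick strands carry symmetric polynomials. The elements $e_r$ and $e_r^\circ$ below appear in \cite{SW} as leading terms on the Verma module. Lemma~\ref{lem:gauss} is a Clifford variant of the theorem of Desrosiers, Lapointe and Mathieu \cite{DLM} on elementary symmetric functions in superspace, whose characteristic zero form goes back to Solomon \cite{Sol}.

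\subsection{The organization}
Section~\ref{sec:def} contains the definitions and three implied relations. Section~\ref{sec:F} constructs the functor to affine Sergeev superalgebras. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:basis}.

\section{The finite and affine web categories of type $Q$}\label{sec:def}

Let $\kk$ be a commutative ring. We write diagrams as formulas, with $fg$ meaning $f$ on top of $g$. The super-interchange law reads $(f\otimes g)(f'\otimes g')=(-1)^{|g||f'|}ff'\otimes gg'$.

\subsection{Webs of type $A$}
\begin{definition}[\cite{CKM,BEEO}]
The strict $\kk$-linear monoidal category $\W$ is generated by objects $a\in\Z_{\ge1}$ and by the merges, splits and crossings
\[
M_{a,b}\colon(a,b)\to(a+b),\qquad S_{a,b}\colon(a+b)\to(a,b),\qquad X_{a,b}\colon(a,b)\to(b,a),
\]
with the relations
\begin{gather}
\begin{gathered}
M_{a+b,c}(M_{a,b}\otimes1_c)=M_{a,b+c}(1_a\otimes M_{b,c}),\\
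(S_{a,b}\otimes1_c)S_{a+b,c}=(1_a\otimes S_{b,c})S_{a,b+c},
\end{gathered}\label{assoc}\\
S_{c,d}M_{a,b}=\sum(M_{p,q}\otimes M_{r,s})(1_p\otimes X_{r,q}\otimes1_s)(S_{p,r}\otimes S_{q,s}),\label{bialg}\\
M_{a,b}S_{a,b}=\tbinom{a+b}{a}1_{a+b}.\label{bubble}
\end{gather}
In \eqref{bialg} we have $a+b=c+d$, and the sum is over the matrices $\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)$ over $\N$ with row sums $c,d$ and column sums $a,b$. Strands of thickness $0$ are erased.
\end{definition}

The objects are the strict compositions, that is, the finite sequences of positive integers. Those with sum $m$ form the set $\Lst(m)$. Our first quoted result is that the relations above have the following consequences \cite[(4.30)--(4.33)]{BEEO}, whose derivation involves no division.
\begin{enumerate}
\item[(X1)] The crossings satisfy $X_{b,a}X_{a,b}=1$ and the braid relations. Thus a product of crossings depends only on its permutation of the strands.
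\item[(X2)] Merges and splits slide through crossings.
\item[(X3)] $M_{b,a}X_{a,b}=M_{a,b}$ and $X_{a,b}S_{a,b}=S_{b,a}$.
\end{enumerate}

The following notation will be used in $\W$ and in its extensions below. The \emph{convolution} of $f\in\End(a)$ and $g\in\End(b)$ is
\[
f*g=M_{a,b}(f\otimes g)S_{a,b}\in\End(a+b).
\]
It is associative by \eqref{assoc}.

For $\la,\mu\in\Lst(m)$, let $\Mat_{\la,\mu}$ be the set of matrices $A=(a_{ij})$ over $\N$ with row sums $\la$ and column sums $\mu$. Reading $A$ by columns or by rows gives compositions $A^c$ and $A^r$. Let $S_A\colon\mu\to A^c$ be the iterated split and $M_A\colon A^r\to\la$ the iterated merge. Let $X_A\colon A^c\to A^r$ be the product of crossings which takes each entry to its new place. Put
\[
[A;f]=M_AX_A\,f\,S_A\colon\mu\to\la\qquad(f\in\End(A^c)).
\]
This is the reduced chicken foot diagram of shape $A$, with $f$ inserted at the bottom of its legs.

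\subsection{White and black dots}
\begin{definition}[\cite{SW}]
The strict monoidal supercategory $\qW$ has the generators and relations of $\W$, all generators being even, and also odd \emph{white dots} $\gamma_a\in\End(a)$ with
\begin{gather}
X_{a,b}(\gamma_a\otimes1)=(1\otimes\gamma_a)X_{a,b},\qquad
X_{a,b}(1\otimes\gamma_b)=(\gamma_b\otimes1)X_{a,b},\label{wcross}\\
\begin{gathered}
S_{a,b}\gamma_{a+b}=(\gamma_a\otimes1+1\otimes\gamma_b)S_{a,b},\\
\gamma_{a+b}M_{a,b}=M_{a,b}(\gamma_a\otimes1+1\otimes\gamma_b),
\end{gathered}\label{wsplit}\\
\gamma_a^2=a\,1_a,\qquad \gamma_a=\gamma_1*1_{a-1}=1_{a-1}*\gamma_1.\label{wone}
\end{gather}
\end{definition}

A \emph{layer} is a generating morphism tensored with identities, and a \emph{diagram} is a composite of layers. Its \emph{mirror image} $D^\div$ is obtained by reversing the order of the layers, exchanging $M_{a,b}\leftrightarrow S_{a,b}$ and $X_{a,b}\leftrightarrow X_{b,a}$, and keeping the dots.

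\begin{definition}[\cite{SW}]
The strict monoidal supercategory $\QAW$ has the generators and relations of $\qW$, and also even \emph{black dots} $\omega_a\in\End(a)$ with
\begin{gather}
S_{a,b}\omega_{a+b}=(\omega_a\otimes\omega_b)S_{a,b},\qquad
\omega_{a+b}M_{a,b}=M_{a,b}(\omega_a\otimes\omega_b),\label{bsplit}\\
\gamma_a\omega_a=-\omega_a\gamma_a,\qquad \omega_1*\dots*\omega_1=a!\,\omega_a\quad(a\text{ factors}),\label{bw}
\end{gather}
together with the following relation and its mirror image:
\begin{equation}\label{bcross}
\begin{split}
(\omega_b\otimes1_a)X_{a,b}={}&\sum_{t=0}^{\min(a,b)}t!\,[A_t;1_t\otimes1_{a-t}\otimes\omega_{b-t}\otimes1_t]\\
&-\sum_{t=1}^{\min(a,b)}(t-1)!\,[A_t;\gamma_t\otimes1_{a-t}\otimes\omega_{b-t}\otimes\gamma_t].
\end{split}
\end{equation}
Here $\omega_0=1$ and $A_t=\left(\begin{smallmatrix}t&b-t\\a-t&t\end{smallmatrix}\right)$, so the two outer legs go straight up and the two inner legs cross.
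\end{definition}

\begin{remark}
In \cite{SW} the definitions are given by pictures. These were missing from the copy available to us, and we have recovered the formulas from the uses made of them there. For \eqref{bcross} these are the thin case in \cite[\S3.2]{SW} and the coefficients in \cite[\S2.4]{SW}, together with the type $A$ relation. The proof does not depend on how the terms with $t\ge1$ are written. It needs only that they have lower degree and that the functor $F$ of Section~\ref{sec:F} respects the relation. The latter holds for any relation which follows over $\C$ from the thin ones.
\end{remark}

\subsection{Implied relations}
\begin{lemma}\label{lem:rel}
For $n\ge0$ the following hold in $\QAW$. For $n=0$ they hold in $\qW$.
\begin{gather}
\omega_a^n*\omega_b^n=\tbinom{a+b}{a}\omega_{a+b}^n,\qquad
(\omega_1^n\gamma_1)*(\omega_1^n\gamma_1)=0,\label{combine}\\
\gamma_a\omega_a^n=(-1)^n(\omega_1^n\gamma_1)*\omega_{a-1}^n.\label{peel}
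\end{gather}
\end{lemma}
\begin{proof}
By \eqref{wone}, \eqref{wsplit} and \eqref{bubble},
\[
2\cdot1_2=\gamma_2^2=(\gamma_1*1_1)\gamma_2=1_1*1_1+\gamma_1*\gamma_1=2\cdot1_2+\gamma_1*\gamma_1,
\]
so $\gamma_1*\gamma_1=0$. Together with \eqref{bubble} and \eqref{wone}, this gives the case $n=0$. Now multiply on the left by $n$ black dots. Use $\omega_{a+b}(f*g)=(\omega_af)*(\omega_bg)$, which follows from \eqref{bsplit}, and $\omega_a\gamma_a=-\gamma_a\omega_a$.
\end{proof}

Give $\omega_a$ degree $a$ and all other generators degree $0$. Filter each morphism space of $\QAW$ by the spans of the diagrams of degree at most $k$, for $k\ge0$, and let $\gr\QAW$ be the associated graded supercategory. All the relations other than \eqref{bcross} and its mirror image are homogeneous, and so are those of Lemma~\ref{lem:rel}. In \eqref{bcross} only the term $t=0$ survives. Hence:
\begin{enumerate}
\item[(X4)] In $\gr\QAW$, dots of both colours slide through crossings.
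\end{enumerate}

\section{A functor to affine Sergeev superalgebras}\label{sec:F}

\subsection{The affine Sergeev superalgebra}
Let $s_i=(i\;\,i+1)\in\Sy_m$. The superalgebra $H_m$ of Nazarov \cite{Naz} is generated over $\C$ by the group algebra $\C\Sy_m$, commuting even elements $x_1,\dots,x_m$ and odd elements $c_1,\dots,c_m$. The relations are
\begin{gather}
c_i^2=1,\quad c_ix_i=-x_ic_i,\quad c_ic_j=-c_jc_i,\quad c_ix_j=x_jc_i\quad(i\ne j),\notag\\
wc_iw^{-1}=c_{w(i)}\quad(w\in\Sy_m),\qquad s_ix_j=x_js_i\quad(j\ne i,i+1),\notag\\
x_is_i=s_ix_{i+1}+1-c_ic_{i+1},\qquad s_ix_i=x_{i+1}s_i+1+c_ic_{i+1}.\label{hecke}
\end{gather}
Our second quoted result is the PBW theorem \cite[Theorem 14.2.2]{Kle}, where the $x_i$ have the opposite sign. It says that the elements
\[
x^\alpha c^\beta w=x_1^{\alpha_1}\cdots x_m^{\alpha_m}c_1^{\beta_1}\cdots c_m^{\beta_m}w
\qquad(\alpha\in\N^m,\ \beta\in\{0,1\}^m,\ w\in\Sy_m)
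\]
form a basis of $H_m$.

Let $P_m$ be the $\Z$-span of the \emph{monomials} $x^\alpha c^\beta$. It is a ring, and $\Sy_m$ acts on it by automorphisms which permute the indices. If $H_m$ is filtered by degree in the $x_i$, the PBW theorem gives
\begin{equation}\label{grH}
\gr H_m=(\C\otimes P_m)\rtimes\Sy_m.
\end{equation}

\subsection{Moving a product of dots}
By \eqref{hecke}, both $s_ix_ix_{i+1}$ and $x_{i+1}x_is_i$ are equal to $x_{i+1}s_ix_{i+1}+x_{i+1}(1-c_ic_{i+1})$. So $s_i$ commutes with $x_ix_{i+1}$. For disjoint $K,L\subseteq\{1,\dots,m\}$ of sizes $k,l$ we may therefore define
\[
x(K|L)=g\,x_{l+1}\cdots x_{l+k}\,g^{-1}\in H_m,
\]
where $g\in\Sy_m$ is any permutation taking $\{1,\dots,l\}$ to $L$ and $\{l+1,\dots,l+k\}$ to $K$. This element commutes with $c_i$ for $i\notin K$, and $w\,x(K|L)=x(wK|wL)\,w$ for $w\in\Sy_m$.

Put $T_{ij}=(1-c_ic_j)\,(i\;j)$, and omit the braces around singletons. For distinct $n,j\notin K\cup L$ we have
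\begin{equation}\label{xrules}
x(K\cup n|L)=x(n|K\cup L)\,x(K|L),\qquad x(n|L)=x(n|L\cup j)+T_{nj}.
\end{equation}
The first identity is immediate from the definition. The second is a conjugate of $x_i=s_ix_{i+1}s_i+T_{i,i+1}$, which is \eqref{hecke}.

\begin{lemma}\label{lem:match}
For disjoint $K$ and $L$,
\[
x(K|\emptyset)=\sum_{\phi\colon I\to J}\Bigl(\prod_{i\in I}T_{i,\phi(i)}\Bigr)x(K\setminus I|L),
\]
where the sum is over all bijections $\phi$ from a subset $I\subseteq K$ to a subset $J\subseteq L$.
\end{lemma}
\begin{proof}
The factors $T_{i,\phi(i)}$ commute with each other. By induction on $|L|$, it suffices to show that for all disjoint $K,L$ and all $j\notin K\cup L$,
\begin{equation}\label{onestep}
x(K|L)=x(K|L\cup j)+\sum_{i\in K}T_{ij}\,x(K\setminus i|L\cup j).
\end{equation}
This is trivial for $K=\emptyset$. To pass from $K$ to $K\cup n$, multiply on the left by $y=x(n|K\cup L)$. In the first term on the right use $y=x(n|K\cup L\cup j)+T_{nj}$. In the others use $yT_{ij}=T_{ij}\,x(n|(K\setminus i)\cup L\cup j)$. By the first identity in \eqref{xrules}, the result is \eqref{onestep} for $K\cup n$.
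\end{proof}

\subsection{The functor}
For a composition $\la$ of $m$, let $\Sy_\la$ be the Young subgroup and put $\ep_\la=|\Sy_\la|^{-1}\sum_{w\in\Sy_\la}w$. Let $\mathcal H$ be the supercategory whose objects are the strict compositions, with
\[
\Hom_{\mathcal H}(\mu,\la)=\ep_\la H_m\ep_\mu\qquad(\la,\mu\in\Lst(m))
\]
and no other nonzero morphisms. The homomorphisms $H_m\otimes H_n\to H_{m+n}$, which shift the indices of the second factor by $m$, make it a strict monoidal supercategory.

Let $w_{a,b}\in\Sy_{a+b}$ send $i$ to $i+b$ for $i\le a$, and to $i-a$ otherwise. For a set $I$ write $c_I=\sum_{i\in I}c_i$.

\begin{proposition}\label{prop:F}
Let $\kk=\Z$ or $\C$. There is a strict monoidal superfunctor $F\colon\QAW\to\mathcal H$ which is the identity on objects and satisfies
\begin{gather*}
F(M_{a,b})=\tbinom{a+b}{a}\ep_{(a+b)},\qquad F(S_{a,b})=\ep_{(a+b)},\qquad F(X_{a,b})=w_{a,b}\ep_{(a,b)},\\
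F(\gamma_a)=(c_1+\dots+c_a)\ep_{(a)},\qquad F(\omega_a)=x_1\cdots x_a\ep_{(a)}.
\end{gather*}
\end{proposition}
\begin{proof}
These elements lie in the required spaces, since $c_1+\dots+c_a$ and $x_1\cdots x_a$ commute with $\Sy_a$. So $F$ is defined on diagrams, and we must check the relations.

We first record two formulas. If $\kappa$ refines $\la$, the iterated split $\la\to\kappa$ goes to $\ep_\la$, and the iterated merge $\kappa\to\la$ goes to $\sum_{u\in\Sy_\la/\Sy_\kappa}u\ep_\kappa$. Thus, if $f_i\in\End(\kappa_i)$ and $a=\sum\kappa_i$, then
\begin{equation}\label{Fconv}
F(f_1*\dots*f_k)=\sum_{u\in\Sy_a/\Sy_\kappa}u\,F(f_1\otimes\dots\otimes f_k)\,\ep_{(a)}.
\end{equation}
For $A\in\Mat_{\la,\mu}$ we have $F(X_A)=d_A\ep_{A^c}$, where the permutation $d_A$ translates each block of $A^c$ to the corresponding block of $A^r$. Let $D_A$ be the set of products $ud_A$, where $u$ runs over a transversal of $\Sy_\la/\Sy_{A^r}$ containing $1$. Then
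\begin{equation}\label{FA}
F([A;f])=\sum_{g\in D_A}g\,F(f)\,\ep_\mu.
\end{equation}
Consider the cosets $g\Sy_\mu$ such that $g$ sends exactly $a_{ij}$ elements of the $j$th block of $\mu$ into the $i$th block of $\la$, for all $i,j$. They form the $\Sy_\la$-orbit of $d_A\Sy_\mu$, whose stabilizer is $\Sy_{A^r}$. Hence
\begin{equation}\label{cosets}
\textstyle\bigsqcup_{A\in\Mat_{\la,\mu}}D_A\ \text{ is a transversal of }\Sy_m/\Sy_\mu.
\end{equation}

Relation \eqref{bialg} follows from \eqref{FA} and \eqref{cosets}, as both sides go to $\sum_{g\in\Sy_{a+b}/\Sy_{(a,b)}}g\ep_{(a,b)}$. The convolution identities in \eqref{wone} and \eqref{bw} follow from \eqref{Fconv}. The other identities in \eqref{assoc}--\eqref{bw} are immediate from the definition of $F$ and the relations involving the $c_i$.

We turn to \eqref{bcross}. Put $m=a+b$, $\ep=\ep_{(a,b)}$, $K=\{1,\dots,b\}$ and $L=\{b+1,\dots,m\}$. The elements $g_{I,J}$ of $D_{A_t}$ are indexed by the pairs of subsets $I\subseteq K$, $J\subseteq L$ of size $t$. Here $g_{I,J}$ sends the four blocks of $(t,a-t,b-t,t)$ to $I$, $L\setminus J$, $K\setminus I$ and $J$. Write $N=I\cup(L\setminus J)$. By \eqref{FA}, the right side of \eqref{bcross} goes to
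\begin{equation}\label{rhs}
\sum_{t\ge0}\ \sum_{|I|=|J|=t}\bigl(t!-(t-1)!\,c_Ic_J\bigr)\,x(K\setminus I|N)\,g_{I,J}\,\ep,
\end{equation}
where the bracket is $1$ for $t=0$.

The left side goes to $x(K|\emptyset)w_{a,b}\ep$. Expand it by Lemma~\ref{lem:match}, and in each term move the permutation $s_\phi=\prod_{i\in I}(i\;\,\phi(i))$ to the right. We have $s_\phi\,x(K\setminus I|L)=x(K\setminus I|N)\,s_\phi$. Also $s_\phi w_{a,b}\ep=g_{I,J}\ep$, since both permutations send $\{1,\dots,a\}$ to $N$. We obtain \eqref{rhs} with the bracket replaced by
\[
\sum_{\phi\colon I\to J}\ \prod_{i\in I}(1-c_ic_{\phi(i)})
=\sum_{I'\subseteq I}(-1)^{|I'|}\sum_{\phi\colon I\to J}\ \prod_{i\in I'}c_ic_{\phi(i)}.
\]
The subsets with $|I'|\le1$ contribute $t!-(t-1)!\,c_Ic_J$. If $|I'|\ge2$, exchanging the values of $\phi$ at two fixed elements of $I'$ changes the sign of the product, so the inner sum is zero. Thus $F$ respects \eqref{bcross}.

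Finally, as an ordinary algebra $H_m$ has an anti-automorphism $\tau$ fixing all $s_i$, $x_i$ and $c_i$. For a diagram $D\colon\mu\to\la$ we have $F(D^\div)=|\Sy_\mu|\,|\Sy_\la|^{-1}\tau(F(D))$, because this holds for layers and is preserved by composition. So $F$ respects the mirror image of \eqref{bcross} too.
\end{proof}

\section{Bases for the web categories of type $Q$}\label{sec:basis}

All defining relations have integer coefficients. The morphism spaces of $\qW$ and $\QAW$ over $\kk$ are therefore obtained from those over $\Z$ by applying $\kk\otimes_\Z-$. In this section $\kk=\Z$ unless stated otherwise.

\subsection{Elementary and monomial packets}
Let $\Par_a$ be the set of partitions with parts at most $a$, and let $\SPar_a$ consist of those with distinct parts. Put
\[
\omega_{a,r}=\omega_r*1_{a-r}\quad(1\le r\le a),\qquad
\omega^\circ_{a,r}=\omega_r*\gamma_{a-r}\quad(0\le r<a).
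\]

\begin{definition}[\cite{SW}]\label{def:elem}
The \emph{elementary packets} of thickness $a$ are
\[
g_{\nu,\eta}=\omega^\circ_{a,\nu_1-1}\cdots\omega^\circ_{a,\nu_k-1}\,\omega_{a,\eta_1}\cdots\omega_{a,\eta_l},
\]
for $\nu=(\nu_1,\dots,\nu_k)\in\SPar_a$ and $\eta=(\eta_1,\dots,\eta_l)\in\Par_a$. The family $\PMat_{\la,\mu}$ of \emph{elementary chicken foot diagrams} consists of the morphisms $[A;\bigotimes f_{ij}]$, where $A\in\Mat_{\la,\mu}$ and $f_{ij}$ is an elementary packet of thickness $a_{ij}$. The tensor product is over the nonzero entries, in the order of $A^c$. The subfamily $\PMat^1_{\la,\mu}$ is defined by requiring each $f_{ij}$ to be $g_{\emptyset,\emptyset}=1_{a_{ij}}$ or $g_{(1),\emptyset}=\gamma_{a_{ij}}$.
\end{definition}

\begin{definition}
Let $n\ge0$. The \emph{labels of type $(n,0)$} are the morphisms $\omega_a^n$ with $a\ge1$. The only \emph{label of type $(n,1)$} is $\omega_1^n\gamma_1$. A \emph{monomial packet} is a convolution $f_1*\dots*f_k$ of labels whose types strictly decrease in the lexicographic order.
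\end{definition}

\begin{proposition}\label{prop:span}
Let $\la,\mu\in\Lst(m)$.
\begin{enumerate}
\item $\Hom_{\gr\QAW}(\mu,\la)$ is spanned by the morphisms $[A;\bigotimes f_{ij}]$ in which every $f_{ij}$ is a monomial packet.
\item $\Hom_{\qW}(\mu,\la)$ is spanned by $\PMat^1_{\la,\mu}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work in $\gr\QAW$. Call $MX(f_1\otimes\dots\otimes f_k)S$ a \emph{labelled diagram} if $S$ splits the bottom strands into legs, the $f_i$ are labels, $X$ is a product of crossings, and $M$ merges the legs into the top strands. Any number of legs may have the same two ends.

Up to sign, a labelled diagram depends only on the multiset of its legs, each recorded with its ends and its label. Indeed, $X$ depends only on its permutation by (X1), and the legs at any end can be reordered by \eqref{assoc}, (X3) and (X4). In particular, legs with the same two ends can be made adjacent and parallel, in any order. Sliding their merge down by (X2) then gives the following rule.
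\begin{itemize}
\item[($*$)] Up to sign, several legs with the same two ends may be exchanged for one leg carrying the convolution of their labels, and conversely.
\end{itemize}

We claim that the labelled diagrams span. They include the identities, so it suffices to place one generator on top of a labelled diagram.
\begin{itemize}
\item A merge is absorbed into $M$.
\item A crossing slides through $M$ by (X2) and is absorbed into $X$.
\item A black dot passes to every leg of its strand by \eqref{bsplit} and slides down by (X4). On each of these legs it turns the label into another label.
\item A white dot gives, by \eqref{wsplit} and (X4), a signed sum of terms in which one label is multiplied on the left by a white dot. Now $\gamma_1\omega_1^n\gamma_1=\pm\omega_1^n$, while $\gamma_a\omega_a^n$ is replaced by labelled legs using \eqref{peel} and ($*$).
\item A split passes through $M$ by repeated use of \eqref{bialg} and (X2). The result is a sum of terms in which each leg of that strand is split into two, possibly empty, pieces. The new splits slide through $X$. A nontrivial split occurs only on a leg of thickness $a\ge2$, whose label must be some $\omega_a^n$. It passes this label by \eqref{bsplit} and is absorbed into $S$.
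\end{itemize}
This proves the claim.

Suppose two legs have the same ends and labels of the same type. By ($*$) and \eqref{combine}, the diagram is zero or a multiple of a labelled diagram with fewer legs. So the labelled diagrams with no such pair of legs already span. Applying ($*$) to each pair of ends gives (1).

Without black dots, the same argument works in $\qW$ itself, with \eqref{wcross} in place of (X4). The only monomial packets of thickness $a$ are then $1_a$ and $\gamma_1*1_{a-1}=\gamma_a$. This gives (2).
\end{proof}

\subsection{Symmetric elements of $P_a$}
Order the monomials $x^\alpha c^\beta$ of $P_a$ lexicographically by their exponents $(\alpha_1,\dots,\alpha_a,\beta_1,\dots,\beta_a)\in\N^{2a}$. This is a well-order. The \emph{leading monomial} of a nonzero element is the largest one occurring in it. Call $x^\alpha c^\beta$ \emph{dominant} if
\[
\alpha_r-\alpha_{r+1}\ge\beta_{r+1}\qquad(1\le r<a).
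\]
Equivalently, the pairs $(\alpha_r,\beta_r)$ weakly decrease in the lexicographic order and no pair $(n,1)$ is repeated.

If $z$ is dominant, the stabilizer of its sequence of pairs is a Young subgroup $\Sy_\kappa$. This subgroup moves no index $r$ with $\beta_r=1$, so it fixes $z$. We define the following elements of $P_a^{\Sy_a}$:
\[
m_z=\sum_{u\in\Sy_a/\Sy_\kappa}u(z),\qquad
e_r=\sum_{|U|=r}x_U,\qquad
e_r^\circ=\sum_{|U|=r}\ \sum_{i\notin U}x_Uc_i,
\]
where $U\subseteq\{1,\dots,a\}$ and $x_U=\prod_{j\in U}x_j$. For $\nu\in\SPar_a$ and $\eta\in\Par_a$ put
\[
e_{\nu,\eta}=e^\circ_{\nu_1-1}\cdots e^\circ_{\nu_k-1}\,e_{\eta_1}\cdots e_{\eta_l}.
\]

\begin{lemma}\label{lem:gauss}
Each of the families $(m_z)$ and $(e_{\nu,\eta})$ is a $\Z$-basis of $P_a^{\Sy_a}$.
\end{lemma}
\begin{proof}
If a monomial violates the dominance condition at $r$, then $s_r$ sends it either to its negative or to plus or minus a larger monomial. So the leading monomial of a nonzero invariant is dominant. It is therefore enough to show, for each family, that the leading coefficients are $\pm1$ and that every dominant monomial is the leading monomial of exactly one member. Independence is then clear, and spanning follows by subtracting leading terms.

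The terms of $m_z$ are, up to sign, the distinct rearrangements of $z$, and $z$ is the largest of them. This settles the first family.

The leading terms of $e_r$ and $e^\circ_{r-1}$ are $x_1\cdots x_r$ and $x_1\cdots x_{r-1}c_r$. A product of monomials is, up to sign, a monomial whose exponent is at most the sum of their exponents, with equality if no $c_i$ is repeated. Since $\nu$ has distinct parts, the leading term of $e_{\nu,\eta}$ is thus the product of the leading terms of its factors. It equals $\pm x^\alpha c^\beta$, where
\[
\beta_r=\#\{i\mid\nu_i=r\},\qquad
\alpha_r-\alpha_{r+1}-\beta_{r+1}=\#\{j\mid\eta_j=r\}\qquad(1\le r\le a)
\]
and $\alpha_{a+1}=\beta_{a+1}=0$. These equations define a bijection between $\SPar_a\times\Par_a$ and the dominant monomials.
\end{proof}

\subsection{The basis theorem}
The functor $F$ preserves the filtrations, so it induces maps $\bar F\colon\Hom_{\gr\QAW}(\mu,\la)\to\ep_\la(\gr H_m)\ep_\mu$. Let $E_a=\End_{\gr\QAW}(a)$. By \eqref{grH}, for $f\in E_a$ there is a unique $\sigma(f)\in(\C\otimes P_a)^{\Sy_a}$ with
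\[
\bar F(f)=\sigma(f)\,\ep_{(a)}.
\]
The map $\sigma$ is a homomorphism of graded rings, with $\sigma(\omega_a)=x_1\cdots x_a$ and $\sigma(\gamma_a)=c_1+\dots+c_a$. For a composition $\kappa$ of $a$ we identify $P_{\kappa_1}\otimes\dots\otimes P_{\kappa_k}$ with $P_a$. Then \eqref{Fconv} becomes
\begin{equation}\label{shuffle}
\sigma(f_1*\dots*f_k)=\sum_{u\in\Sy_a/\Sy_\kappa}u\bigl(\sigma(f_1)\otimes\dots\otimes\sigma(f_k)\bigr).
\end{equation}

\begin{theorem}\label{thm:one}
The map $\sigma$ is an isomorphism from $E_a$ onto $P_a^{\Sy_a}$. The elementary packets of thickness $a$ form a $\Z$-basis of $E_a$.
\end{theorem}
\begin{proof}
Let $f_1*\dots*f_k$ be a monomial packet of thickness $a$. Then $z=\sigma(f_1)\otimes\dots\otimes\sigma(f_k)$ is a monomial. Its pairs $(\alpha_r,\beta_r)$ list the types of the $f_i$, each repeated as often as the thickness of $f_i$. This matches the monomial packets bijectively with the dominant monomials, and $\sigma(f_1*\dots*f_k)=m_z$ by \eqref{shuffle}.

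The monomial packets span $E_a$ by Proposition~\ref{prop:span}, and their images form a basis of $P_a^{\Sy_a}$ by Lemma~\ref{lem:gauss}. This proves the first statement. By \eqref{shuffle} we also have $\sigma(\omega_{a,r})=e_r$ and $\sigma(\omega^\circ_{a,r})=e^\circ_r$. Hence $\sigma(g_{\nu,\eta})=e_{\nu,\eta}$, and Lemma~\ref{lem:gauss} gives the second statement.
\end{proof}

\begin{example}
Take $a=3$, $\nu=(3,1)$ and $\eta=(2)$. Then $\sigma(g_{\nu,\eta})=e_2^\circ e_0^\circ e_2$ has leading term $(x_1x_2c_3)(c_1)(x_1x_2)=x_1^2x_2^2c_1c_3$. So in $E_3$ the packet $g_{\nu,\eta}$ equals $(\omega_1^2\gamma_1)*\omega_1^2*\gamma_1$ plus an integer combination of smaller monomial packets.
\end{example}

\begin{theorem}\label{thm:basis}
Let $\kk$ be any commutative ring and let $\la,\mu\in\Lst(m)$. Then $\PMat_{\la,\mu}$ is a $\kk$-basis of $\Hom_{\QAW}(\mu,\la)$, and $\PMat^1_{\la,\mu}$ is a $\kk$-basis of $\Hom_{\qW}(\mu,\la)$. The natural functor $\qW\to\QAW$ is the identity on objects and is faithful.
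\end{theorem}
\begin{proof}
First let $\kk=\Z$. By Proposition~\ref{prop:span}, the map
\[
\Phi\colon\bigoplus_{A\in\Mat_{\la,\mu}}\ \bigotimes_{i,j}E_{a_{ij}}\longrightarrow\Hom_{\gr\QAW}(\mu,\la),
\qquad(f_A)_A\longmapsto\sum_A[A;f_A],
\]
is surjective. We show that it is injective. Let $p_A\in P_m$ be the image of $f_A$ under the tensor product of the maps $\sigma$. This tensor product is injective, since its factors are injective maps of free abelian groups by Theorem~\ref{thm:one}. By \eqref{FA},
\[
\bar F\Bigl(\sum_A[A;f_A]\Bigr)=\sum_A\sum_{g\in D_A}g(p_A)\,g\ep_\mu.
\]
By \eqref{grH} and \eqref{cosets}, the elements $g\ep_\mu$ in this sum are left linearly independent over $\C\otimes P_m$. If $\Phi((f_A)_A)=0$, it follows that every $p_A$ is zero, and hence so is every $f_A$.

Thus $\Phi$ is bijective. By Theorem~\ref{thm:one}, the classes of the elementary chicken foot diagrams form a homogeneous basis of $\Hom_{\gr\QAW}(\mu,\la)$. The filtration is exhaustive and starts in degree $0$, so $\PMat_{\la,\mu}$ is a basis of $\Hom_{\QAW}(\mu,\la)$.

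The family $\PMat^1_{\la,\mu}$ spans $\Hom_{\qW}(\mu,\la)$ by Proposition~\ref{prop:span}. It is independent because its image in $\QAW$ is part of the basis just found.

Base change gives both bases over any $\kk$. The natural functor maps the second basis injectively into the first, so it is faithful.
\end{proof}

\subsection{The presentation over $\C$}
Let $\kk=\C$. Following \cite{SW}, let $\QAWC$ be obtained from $\qW$ by adjoining only $\omega_1$. The added relations are $\gamma_1\omega_1=-\omega_1\gamma_1$ and the case $a=b=1$ of \eqref{bcross} and of its mirror image.

\begin{corollary}\label{cor:C}
Over $\C$, the natural functor $\QAWC\to\QAW$ and the functor $F\colon\QAW\to\mathcal H$ are isomorphisms.
\end{corollary}
\begin{proof}
Let $\mathcal C$ be $\QAWC$ or $\QAW$, and write $F$ also for the resulting functor $\mathcal C\to\mathcal H$. It suffices to show that this functor is fully faithful in both cases. The thin crossings and dots satisfy the relations of $H_m$. They give a homomorphism $\iota\colon H_m\to\End_{\mathcal C}(1^m)$ with $F\iota=\mathrm{id}$.

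Let $\Delta_\la\colon\la\to(1^m)$ and $\nabla_\la\colon(1^m)\to\la$ be the iterated split and merge. For every layer $y\colon\mu\to\la$, the morphism $\Delta_\la y\nabla_\mu$ lies in the image of $\iota$. For $y$ coming from $\qW$, identities included, this follows from Proposition~\ref{prop:span}(2). A black dot is first moved onto the thin strands, using \eqref{bsplit} if it is thick.

By \eqref{bubble} we have $1_\kappa=|\Sy_\kappa|^{-1}\nabla_\kappa\Delta_\kappa$. Inserting this above and below every layer shows that each morphism $\mu\to\la$ has the form $\nabla_\la\iota(h)\Delta_\mu$. By (X3) we may take $h\in\ep_\la H_m\ep_\mu$. The image of this morphism under $F$ is then $|\Sy_\la|\,h$, so $F$ is bijective on morphism spaces.
\end{proof}

\end{document}
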